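\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\imi{\mathbf{i}}
\def\eps{\varepsilon}
\def\Oh{\mathcal{O}}
\def\Oa{\mathcal{O}_{\rm a}}
\def\Op{\operatorname{Op}}
\def\jx{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp convergence bounds for the Modified Craig--Sneyd scheme in any dimension, with variable coefficients and nonsmooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Modified Craig--Sneyd (MCS) scheme with Rannacher time stepping for convection-diffusion equations on $\R^d$, $d\ge2$, with mixed derivatives, smooth variable coefficients and Dirac delta initial data. We prove a pointwise error bound that requires no relation between the time step and the mesh widths. If $N_0$ initial steps are replaced by $2N_0$ implicit Euler half-steps, the method is of second order if and only if $N_0\ge d^2/4+d-1$. In particular, the usual choice $N_0=2$ diverges in three dimensions. For a given bound on the correlations we also find the exact range of the MCS parameter, which answers a stability question of in 't Hout and Mishra for this scheme. Finally, we give a damping step that uses only tridiagonal solves and yields second order as soon as $N_0\ge(d+5)/4$.
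\end{abstract}

\section{Introduction}\label{intro}

The value of a European option on $d\ge2$ assets, as a function of the log-prices $x$ and the time to maturity $t$, solves a partial differential equation (PDE) of the form
\begin{equation}\label{pde}
u_t=Lu:=\sum_{i,j=1}^d D_{ij}(x)u_{x_ix_j}+\sum_{j=1}^d a_j(x)u_{x_j}+a_0(x)u .
\end{equation}
The numbers $\rho_{ij}=D_{ij}/\sqrt{D_{ii}D_{jj}}$ are the correlations between the assets, and local volatility makes the coefficients depend on $x$. The initial data are rarely smooth. Payoffs have kinks or jumps, and transition densities and certain Greeks start from a Dirac delta.

After discretization in space, \eqref{pde} is often integrated by an \emph{Alternating Direction Implicit} (ADI) method, such as the \emph{Modified Craig--Sneyd (MCS) scheme} of in 't Hout and Welfert \cite{IHW09}. This scheme has a parameter $\theta$. For diffusion equations with constant coefficients and $|\rho_{ij}|\le\gamma$ $(i\ne j)$, in 't Hout and Mishra \cite{IHM13} showed that unconditional stability on this class requires $\theta\ge\max\{\frac14,\theta_d(\gamma)\}$, where
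\begin{equation}\label{thetad}
\theta_d(\gamma)=\frac{(d-1)\gamma+1}{2(1+e_d)},\qquad e_d=\Big(1+\frac1{d-1}\Big)^{d-1}.
\end{equation}
They proved sufficiency for $d=2,3$ and asked whether it holds for $d\ge4$. See also \cite{GHHP18} for a scalar stability analysis of ADI-type methods in arbitrary dimension. For smooth solutions and $d=2$, in 't Hout and Wyns \cite{IHW16} obtained second-order convergence uniformly in the mesh width, with stability as a hypothesis. Convergence of the related AMF-W methods is studied in \cite{GHH20,GHH24}.

For nonsmooth data it is customary to replace the first $N_0$ steps by $2N_0$ implicit Euler half-steps, following Rannacher \cite{R84}. Giles and Carter \cite{GC06} analysed this for the Crank--Nicolson scheme in one dimension. The work closest to ours is that of Wyns \cite{W17}. He treats the MCS scheme with Dirac data for $d=2$, constant coefficients, fixed ratios between the time step $\Delta t$ and the two mesh widths, and $\theta>\max\{\frac14,\theta_2(|\rho_{12}|)\}$. He derives an asymptotic expression for the error, of order $h^{\min\{2,2N_0-2\}}$ in the mesh width $h$, and concludes that $N_0=2$ is the right choice. We know of no such result for $d\ge3$ or for variable coefficients.

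In the present paper we treat every dimension, variable coefficients and arbitrary mesh ratios. Suppose that $|\rho_{ij}(x)|\le\gamma<1$ for $i\ne j$ and
\begin{equation}\label{range}
\theta\ge\tfrac14,\qquad\theta>\theta_d(\gamma).
\end{equation}
Let $h$ be the largest mesh width. For $N_0>d/4$, Theorem~\ref{main} bounds the error in the maximum norm by
\begin{equation}\label{introbound}
C\big(h^2+\Delta t^2+\Delta t^{\alpha}\big),\qquad \alpha=\frac{4N_0-d^2}{2d-2},
\end{equation}
for all $\Delta t$ below a threshold that does not depend on the grid. The theorem covers $N_0\le d/4$ as well, and it contains the order found in \cite{W17}. The exponent $\alpha$ is sharp for every equation considered (Theorem~\ref{sharpN}), and the range \eqref{range} cannot be enlarged (Theorem~\ref{sharptheta}). For example, if $d=3$, $N_0=2$ and $\Delta t$ is proportional to $h$, the error grows like $h^{-1/4}$. We also give a split damping step for which far fewer steps suffice:
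\begin{center}
\begin{tabular}{l|ccccc|c}
$d$&2&3&4&5&6&general\\\hline
least $N_0$ for second order, implicit Euler&2&5&7&11&14&$\lceil d^2/4\rceil+d-1$\\
sufficient $N_0$, split damping&2&2&3&3&3&$\lceil (d+5)/4\rceil$
\end{tabular}
\end{center}

As in \cite{GC06,W17}, the error has a low-wavenumber and a high-wavenumber part. Since our difference operators do not commute, we replace the explicit Fourier representation by a symbol calculus and a G\aa rding inequality, in the tradition of Lax and Nirenberg \cite{LN66}. The calculus is arranged so that its remainders are absorbed by the weak dissipation of the MCS scheme, however large $\Delta t/h^2$ is. We also borrow the derivation of smoothing from energy estimates, cf.\ \cite{LR82}, and the use of exponential weights, cf.\ \cite{D87}.

\section{The Modified Craig--Sneyd scheme}

Consider a linear system $U'=AU$ with $A=A_0+A_1+\dots+A_d$, where $A_0$ collects the mixed derivatives and $A_j$ acts in the $j$-th direction. Write $\tau=\Delta t$, $Z=\tau A$ and $Z_j=\tau A_j$. For $\theta>0$, one MCS step reads
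\[
\left\{\begin{array}{ll}
Y_0=U_{n-1}+ZU_{n-1},\\[2pt]
Y_j=Y_{j-1}+\theta Z_j(Y_j-U_{n-1}),&j=1,\dots,d,\\[2pt]
\widetilde Y_0=Y_0+\big(\theta Z_0+(\tfrac12-\theta)Z\big)(Y_d-U_{n-1}),\\[2pt]
\widetilde Y_j=\widetilde Y_{j-1}+\theta Z_j(\widetilde Y_j-U_{n-1}),&j=1,\dots,d,\\[2pt]
U_n=\widetilde Y_d .
\end{array}\right.
\]
The value $\theta=\frac12$ gives the Craig--Sneyd scheme \cite{CS88}. Eliminating the stages, as in \cite{IHW16}, gives $U_n=RU_{n-1}$ with
\begin{equation}\label{R}
R=I+P^{-1}Z+P^{-1}\big(\theta Z_0+(\tfrac12-\theta)Z\big)P^{-1}Z,\qquad P=(I-\theta Z_1)\cdots(I-\theta Z_d).
\end{equation}

\section{Model problem}\label{model}

We consider \eqref{pde} for $x\in\R^d$ and $0<t\le1$. The coefficients are real and smooth, and they are bounded together with all their derivatives. The matrix $D(x)=(D_{ij}(x))$ is symmetric and uniformly positive definite. The initial condition is $u(x,0)=\delta(x-y)$, so that $u(x,t)=\Gamma(x,y,t)$ is the fundamental solution.

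We use two classical facts. First, by the energy estimate, $e^{tL}$ and $e^{tL^*}$ are bounded on each Sobolev space $H^k(\R^d)$, uniformly for $0\le t\le1$. Second, for fixed $t>0$, the kernel $\Gamma$ and each of its derivatives in $(x,y)$ have a bound $Ce^{-c|x-y|^2}$; see \cite[Chapter 9]{F64}.

\section{Discretization}

Let $h_1,\dots,h_d\in(0,1]$ be arbitrary, $h=\max h_j$ and $h_-=\min h_j$. The grid is $G=h_1\mathbb Z\times\dots\times h_d\mathbb Z$. On $\ell^2(G)$ we use the inner product $(V,V')=h_1\cdots h_d\sum_xV(x)\overline{V'(x)}$, with norm $\|\cdot\|$. Let $S_j$ be the shift by $h_j$ in the $j$-th direction and $C_j=(S_j-S_j^{-1})/(2h_j)$. Central differences give
\[
A_0=\sum_{i\ne j}D_{ij}C_iC_j,\qquad A_j=D_{jj}\frac{S_j-2I+S_j^{-1}}{h_j^2}+a_jC_j+\frac{a_0}d .
\]
For $y\in G$, the initial vector $\delta_y$ equals $(h_1\cdots h_d)^{-1}$ at $y$ and vanishes elsewhere.

Let $\tau=1/N$, fix an integer $N_0\ge0$ and put $m=2N_0$. The approximation to $u(\cdot,1)$ is
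\[
U_N=R^{N-N_0}B^m\delta_y ,
\]
where $B$ is a damping half-step. \emph{Rannacher time stepping} is the choice
\begin{equation}\label{BE}
B=(I-\tfrac12Z)^{-1}.
\end{equation}
We shall also consider \emph{split damping},
\begin{equation}\label{BS}
B=Q^{-1}\big(I+\tfrac12Z_0Q^{-1}\big),\qquad Q=(I-\tfrac12Z_1)\cdots(I-\tfrac12Z_d).
\end{equation}
Like an MCS step, \eqref{BS} takes $2d$ sweeps of tridiagonal solves. We shall see that all these inverses exist for small $\tau$, whatever the grid.

\emph{Throughout, $f\lesssim g$ means that $f\le Cg$ for $\tau\le\tau_0$, with $C$ and $\tau_0>0$ independent of the mesh widths, the time step, the step number, the wavenumber and the points $x,y$.} We write $f\asymp g$ if $f\lesssim g\lesssim f$. The letters $c,C$ denote positive constants of the same kind.

\section{Analysis in Fourier space}

The transform $\widehat V(\xi)=h_1\cdots h_d\sum_xV(x)e^{-\imi x\cdot\xi}$ is defined on the torus $\Omega=\prod_j[-\pi/h_j,\pi/h_j)$. Distances on $\Omega$ are taken periodically, and a function on $\Omega$ is identified with the Fourier multiplier it defines. Put
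\[
\sigma_j=\frac2{h_j}\Big|\sin\frac{h_j\xi_j}2\Big|,\qquad s_j=\frac{\sin h_j\xi_j}{h_j}.
\]
Both are $1$-Lipschitz, and $|s_j|\le\sigma_j\asymp|\xi_j|$. The second-order parts of $Z_j$ and $Z_0$ have the symbols
\[
z_j=-\tau D_{jj}\sigma_j^2,\qquad z_0=-\tau\sum_{i\ne j}D_{ij}s_is_j .
\]
We abbreviate
\[
\zeta_j=-\theta z_j\quad(1\le j\le d),\qquad \ell=\sum_j\zeta_j,\qquad p=\prod_j(1+\zeta_j),\qquad q=-(z_0+z_1+\dots+z_d).
\]
Since $q=\tau s^\top Ds+\tau\sum_jD_{jj}(\sigma_j^2-s_j^2)$, we have $q\asymp\tau|\sigma|^2$. Also, $p-\ell$ is $1$ plus the sum of all products of two or more $\zeta_j$ with distinct indices. Replacing each $Z_j$ in \eqref{R} by $z_j$ gives a scalar $r$. As $\theta z_0-(\frac12-\theta)q=\ell-q/2$, it satisfies
\begin{equation}\label{r}
1-r=\frac{qg}{p^2},\qquad 1+r=\frac{(q-p-\ell)^2+(p-\ell)(3p+\ell)}{2p^2},
\end{equation}
where
\begin{equation}\label{g}
g=p+\ell-\frac q2=(p-\ell)+\Big(2-\frac1{2\theta}\Big)\ell+\frac{z_0}2 .
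\end{equation}

\subsection{The condition on $\theta$}

For $v\in\R^d$ let $g_0(v)=\prod_j(1+v_j^2)+(1-\frac1{2\theta})|v|^2$, so that $g=g_0(\sqrt{\zeta_1},\dots,\sqrt{\zeta_d})+z_0/2$. Our hypothesis is that, for some $\eta\in(0,1]$,
\begin{equation}\label{H}\tag{H}
\theta\ge\tfrac14\quad\text{and}\quad\sum_{i\ne j}\rho_{ij}(x)v_iv_j\le(1-\eta)\,2\theta g_0(v)\quad\text{for all }x,v\in\R^d .
\end{equation}
The following inequality will show that \eqref{range} implies \eqref{H}.

\begin{proposition}\label{key}
For all $v\in[0,\infty)^d$,
\[
\prod_j(1+v_j^2)-|v|^2\ \ge\ \frac{e_d-1}{d-1}\sum_{i\ne j}v_iv_j .
\]
\end{proposition}

\begin{proof}
Put $n=d-1$ and $b=e_d-1$. Then $1\le b\le n$, so $c_0=1-b/n$ lies in $[0,1)$. The difference of the two sides is
\[
f(v)=\prod_j(1+v_j^2)-c_0|v|^2-\frac bn\Big(\sum_jv_j\Big)^2 .
\]
Let $v$ minimize $f$ on a simplex $\sum v_j=\text{const}>0$, with $v_1\ge\dots\ge v_d$. Set $p_{ij}=\prod_{k\ne i,j}(1+v_k^2)$. If only $v_i,v_j$ vary and their sum is fixed, then $f=p_{ij}(1-v_iv_j)^2+2c_0v_iv_j+\text{const}$. This is a strictly convex function of $v_iv_j$ with vertex at $1-c_0/p_{ij}>0$. Hence $v_iv_j\le1-c_0/p_{ij}$, with equality if $v_i\ne v_j$. If $v_2>v_d$, then $p_{12}\le p_{1d}$ and
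\[
v_1v_2\le1-c_0/p_{12}\le1-c_0/p_{1d}=v_1v_d ,
\]
a contradiction. So $v_2=\dots=v_d=\sqrt{t/n}$ for some $t\ge0$.

If $t=0$, then $f=1$. Otherwise $f=tf_1(t)v_1^2-2b\sqrt{t/n}\,v_1+f_2(t)$, where
\[
f_1(t)=\frac{(1+t/n)^n-1}t,\qquad f_2(t)=(1+t/n)^n-t-\frac{b(n-1)}nt .
\]
It suffices to show that $f_1f_2\ge b^2/n$. On $t>0$ we have $f_1''\ge0$ and $f_2''\ge(n-1)/n$. Expanding at $t=1$, with $s=t-1>-1$, gives
\[
f_1\ge b(1+ks),\qquad f_2\ge\frac bn(1-ks+\mu s^2),\qquad k=\frac{n-b}{b(n+1)},\quad\mu=\frac{n-1}{2b}.
\]
Here $0\le k\le\frac{2\mu}{n+1}\le\frac{n-1}{n+1}$. Thus $1+ks\ge\frac2{n+1}$ and $\mu(1+ks)\ge k\ge k^2$. Therefore
\[
(1+ks)(1-ks+\mu s^2)=1+s^2\big(\mu(1+ks)-k^2\big)\ge1 .\qedhere
\]
\end{proof}

\begin{corollary}\label{vN}
{\rm(a)} If $|\rho_{ij}(x)|\le\gamma$ for $i\ne j$, then \eqref{range} implies \eqref{H}.

{\rm(b)} Let $\theta\ge\max\{\frac14,\theta_d(\gamma)\}$. Then $|r|\le1$ for all real $z_0,\dots,z_d$ such that $z_1,\dots,z_d\le0$, $q\ge0$ and $|z_0|\le\gamma\sum_{i\ne j}\sqrt{z_iz_j}$, the sum being over $1\le i,j\le d$.
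\end{corollary}

\begin{proof}
For $\theta\ge\frac14$, Proposition~\ref{key} and the inequality $(d-1)|v|^2\ge\sum_{i\ne j}|v_iv_j|$ give
\[
2\theta g_0(v)\ge\frac{2\theta(1+e_d)-1}{d-1}\sum_{i\ne j}|v_iv_j| .
\]
The fraction increases with $\theta$ and equals $\gamma$ at $\theta=\theta_d(\gamma)$. This proves (a). In case (b) it gives $g\ge0$, and \eqref{r} yields $-1<r\le1$.
\end{proof}

The scaled eigenvalues in \cite{IHM13} have the properties listed in (b); see Section 2.1 there. So for the MCS scheme the necessary stability condition of that paper is sufficient in every dimension.

\subsection{Weighted norms and symbols}

A \emph{weight} is a positive function $w$ on $\Omega$, which may depend on $\tau$ and the grid, such that $w(\xi)\le Cw(\xi')(1+|\xi-\xi'|)^C$. Sums, products, real powers and minima of weights are weights. Set $\|V\|_w=\|wV\|$. By the Cauchy--Schwarz inequality,
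\begin{equation}\label{sob}
\sup_x|V(x)|\lesssim\Big(\int_\Omega w^{-2}d\xi\Big)^{1/2}\|V\|_w .
\end{equation}
For an operator $T$ we write
\[
T=\Oh(w)\quad\text{if}\quad\|TV\|_W\lesssim\|V\|_{Ww}\quad\text{for every weight }W .
\]
The implied $C$ and $\tau_0$ may depend on $W$, but only through the constant in the definition of a weight. Clearly $\Oh(w_1)\Oh(w_2)=\Oh(w_1w_2)$. By duality, $T=\Oh(w)$ implies $T^*=\Oh(w)$.

\begin{lemma}\label{comm}
Let $f(x)$ be bounded with all its derivatives, and let $\phi(\xi)$ be Lipschitz with $|\nabla\phi|\le w$ for a weight $w$. Then multiplication by $f$ is $\Oh(1)$, and $[\phi,f]=\Oh(w)$. For each $W$ the constants are at most $C\|f\|_{C^K}$, with $C,K$ independent of $f$ and $\phi$.
\end{lemma}

\begin{proof}
Divide $\Omega$ into congruent boxes with sides between $1$ and $2$. Let $\xi^k$ be their centres and $E_k$ the corresponding Fourier projections. The operator $\Delta_j=(S_j-I)/h_j$ has the symbol $(e^{\imi h_j\xi_j}-1)/h_j$, which on each box is within $1$ of its value at the centre. So for every bounded $T$,
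\[
\|E_k[\Delta_j,T]E_l\|\ge\big(\tfrac2\pi|\xi^k_j-\xi^l_j|-2\big)\|E_kTE_l\| .
\]
The $K$-fold commutator of $\Delta_j$ with $f$ is $(\Delta_j^Kf)S_j^K$, which has norm at most $\|f\|_{C^K}$. Hence, for every $K$,
\[
\|E_kfE_l\|\le C_K\|f\|_{C^K}(1+|\xi^k-\xi^l|)^{-K}.
\]
Next, $[\phi,f]=[\phi-\phi(\xi^l),f]$, and $|\phi-\phi(\xi^l)|\le Cw(\xi^l)(1+|\xi^k-\xi^l|)^C$ on boxes $k$ and $l$. So $E_k[\phi,f]E_l$ has the same rapid decay, with an extra factor $w(\xi^l)$. The ratios $W(\xi^k)/W(\xi^l)$ grow at most polynomially, and Schur's test gives both claims.
\end{proof}

Assume \eqref{H}. Fix a bounded open set $\mathcal U$ of symmetric matrices that contains the closure of $\{D(x):x\in\R^d\}$, and on which uniform positivity and \eqref{H} persist with smaller constants. This is possible because $g_0(v)\ge1+v_i^2v_j^2\ge2|v_iv_j|$ for $i\ne j$.

Let $w'\lesssim w$ be weights. A \emph{symbol of type} $(w,w')$ is a function $\phi(D,\xi)$ on $\mathcal U\times\Omega$, smooth in $D$ and Lipschitz in $\xi$, such that
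\[
|\partial_D^\nu\phi|\le C_\nu w,\qquad|\nabla_\xi\partial_D^\nu\phi|\le C_\nu w'\qquad\text{for all multi-indices }\nu .
\]
It defines the operator
\[
\Op(\phi)V(x)=(2\pi)^{-d}\int_\Omega\phi(D(x),\xi)\widehat V(\xi)e^{\imi x\cdot\xi}d\xi .
\]
We say that $T\sim\phi$ \emph{with type} $(w,w')$ if $\phi$ has this type and $T-\Op(\phi)=\Oh(w')$. Put $\eps=\sqrt\tau$.

\begin{lemma}\label{calc}
Let $T\sim\phi$ with type $(w,w')$ and $\tilde T\sim\tilde\phi$ with type $(\tilde w,\tilde w')$.
\begin{itemize}
\item[\rm(a)] $T=\Oh(w)$, and $T^*\sim\bar\phi$ with type $(w,w')$.
\item[\rm(b)] $T\tilde T\sim\phi\tilde\phi$ with type $(w\tilde w,\,w'\tilde w+w\tilde w')$.
\item[\rm(c)] If $|\phi|\gtrsim w$ and $w'\lesssim\eps w$, then $T$ is invertible for small $\tau$, and $T^{-1}\sim1/\phi$ with type $(1/w,\,w'/w^2)$.
\item[\rm(d)] If $W,\varrho$ are weights and $W$ is Lipschitz with $|\nabla W|\lesssim\varrho W$, then $WTW^{-1}-\Op(\phi)=\Oh(w'+\varrho w)$.
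\end{itemize}
\end{lemma}

\begin{proof}
Multiply $\phi$ by a smooth cutoff in $D$ that is supported in $\mathcal U$ and equals $1$ at every $D(x)$. Expand the product in a Fourier series in $D$ on a cube containing $\mathcal U$. This gives $\Op(\phi)=\sum_kf_k\phi_k$, where $f_k$ is a function of $x$ and $\phi_k$ is a multiplier. Each norm $\|f_k\|_{C^K}$ grows polynomially in $k$, while $\sup|\phi_k|/w$ and $\sup|\nabla\phi_k|/w'$ decay faster than any power of $|k|$. Now (a), (b) and (d) follow from Lemma~\ref{comm} and the identities
\begin{gather*}
\Op(\phi)^*-\Op(\bar\phi)=\sum_k[\bar\phi_k,\bar f_k],\qquad
\Op(\phi)\Op(\tilde\phi)-\Op(\phi\tilde\phi)=\sum_{k,l}f_k[\phi_k,f_l]\tilde\phi_l,\\
W\Op(\phi)W^{-1}-\Op(\phi)=\sum_k[W,f_k]\phi_kW^{-1}.
\end{gather*}
In (c), $1/\phi$ has the stated type by the chain rule. By (b), both products of $T$ and $\Op(1/\phi)$ equal $I+\Oh(w'/w)=I+\Oh(\eps)$. A Neumann series in each weighted norm gives $T^{-1}=\Oh(1/w)$. Finally, $T^{-1}-\Op(1/\phi)=T^{-1}(I-T\Op(1/\phi))=\Oh(w'/w^2)$.
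\end{proof}

\begin{lemma}\label{garding}
Let $w\ge\eps$ be a weight and let $\phi\gtrsim w^2$ be a real symbol of type $(w^2,\eps w)$. If $T-\Op(\phi)=\Oh(\eps w+\eps w^2)$, then for small $\tau$
\[
\operatorname{Re}(TV,V)\ge c\|V\|_w^2-C\tau\|V\|^2 .
\]
\end{lemma}

\begin{proof}
The symbols $\phi^{1/2}$ and $\phi^{-1/2}$ have types $(w,\eps)$ and $(1/w,\eps/w^2)$. With $S=\Op(\phi^{1/2})$, Lemma~\ref{calc} gives $T=S^*S+\Oh(\eps w+\eps w^2)$ and $\Op(\phi^{-1/2})S=I+\Oh(\eps/w)$. Therefore
\[
\operatorname{Re}(TV,V)\ge\|SV\|^2-C\eps\|V\|_w\big(\|V\|+\|V\|_w\big),\qquad\|V\|_w\lesssim\|SV\|+\eps\|V\| .
\]
Young's inequality completes the proof.
\end{proof}

\subsection{The symbol of the MCS scheme}

We use the weights
\begin{gather*}
X_j=\eps(1+\sigma_j),\qquad\chi=\Big(\sum_jX_j^2\Big)^{1/2},\qquad\jx=\chi/\eps\asymp1+|\xi|,\\
\Lambda_j=1+X_j^2,\qquad\Lambda=1+\chi^2,\qquad\Pi=\prod_j\Lambda_j,\qquad\Pi'=\Pi-\chi^2,\qquad\beta=\sum_j\frac{X_j}{\Lambda_j}\lesssim1 .
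\end{gather*}
Here $\Pi'$ is a weight because it is $1$ plus a sum of products of the $X_j^2$. From $\zeta_j\lesssim X_j^2\lesssim\zeta_j+\tau$ we get
\begin{equation}\label{compare}
q+\tau\asymp\chi^2,\qquad p\asymp\Pi,\qquad p-\ell\lesssim\Pi'\lesssim p-\ell+\tau p .
\end{equation}
The dissipation of one MCS step will be measured by the weight $\omega$, where
\[
\omega^2=\tau+\frac{\chi^2}\Pi\quad\text{if }\theta\notin\{\tfrac14,\tfrac12\},\qquad
\omega^2=\tau+\frac{\chi^2\Pi'}{\Pi^2}\quad\text{if }\theta\in\{\tfrac14,\tfrac12\}.
\]

The lower-order terms of $Z_j$ are $\Oh(\tau(1+\sigma_j))=\Oh(\eps X_j)$. Hence
\begin{equation}\label{Z}
Z_j\sim z_j\text{ with type }(X_j^2,\eps X_j)\quad(1\le j\le d),\qquad Z_0\sim z_0\text{ with type }(\chi^2,\eps\chi).
\end{equation}
Up to the end of Subsection~\ref{temporal}, \eqref{Z} is all that we use about these operators.

The factor $I-\theta Z_j\sim1+\zeta_j$ has type $(\Lambda_j,\eps X_j)$. By Lemma~\ref{calc}, $P^{-1}\sim1/p$ with type $(1/\Pi,\eps\beta/\Pi)$. Since $\chi^2\le\Pi$, it follows from \eqref{R} that
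\begin{equation}\label{Rtype}
R-I\sim r-1\text{ with type }(\chi^2/\Pi,\,w_R),\qquad w_R=\eps\Big(\frac1\chi+\beta\Big)\frac{\chi^2}\Pi .
\end{equation}
Moreover $\beta^2\chi^2\lesssim\sum_jX_j^2\chi^2/\Lambda_j^2\lesssim1+\sum_{i\ne j}X_i^2X_j^2\lesssim\Pi'$. Thus $w_R^2\lesssim\tau\chi^2\Pi'/\Pi^2$, and in both cases of the definition of $\omega$,
\begin{equation}\label{absorb}
w_R\lesssim\eps\omega .
\end{equation}

\begin{proposition}\label{symbol}
Under \eqref{H}, the symbol $\phi=1+\tau-r^2$ has type $(\omega^2,\eps\omega)$ and satisfies $\phi\gtrsim\omega^2$.
\end{proposition}

\begin{proof}
Apply \eqref{H} with $v_j=\sqrt{\theta\tau D_{jj}}\,s_j$. We have $v_j^2\le\zeta_j$, and $g_0$ is nondecreasing in each $v_j^2$. So \eqref{g} gives $g\ge\eta\big(p-\ell+(2-\frac1{2\theta})\ell\big)$. By \eqref{r},
\[
1-r\gtrsim q/p\quad(\theta>\tfrac14),\qquad1-r\gtrsim q(p-\ell)/p^2\quad(\theta=\tfrac14),\qquad1+r\gtrsim(p-\ell)/p .
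\]
For $\theta\ne\frac12$ the last bound can be improved. Indeed $|z_0|\lesssim(p-\ell)^{1/2}\le p-\ell$ and
\begin{equation}\label{qpl}
q-p-\ell=(\tfrac1\theta-2)\ell-(p-\ell)-z_0 .
\end{equation}
Hence $p=\ell+(p-\ell)\lesssim|q-p-\ell|+(p-\ell)$, and \eqref{r} gives $1+r\gtrsim1$. Together with \eqref{compare}, these bounds yield $\phi\gtrsim\omega^2$ in all cases.

By \eqref{Rtype} and \eqref{absorb}, we have $|\nabla_\xi\partial_D^\nu\phi|\lesssim\eps\omega$, $|\partial_D^\nu(1-r)|\lesssim\chi^2/\Pi$ and $|\partial_D^\nu(1+r)|\lesssim1$. It remains to gain a factor $\Pi'/\Pi$ in one of the last two bounds when $\theta\in\{\frac14,\frac12\}$. Note that $|\partial_D^\nu(p-\ell)|+|\partial_D^\nu z_0|\lesssim\Pi'$. For $\theta=\frac14$, \eqref{r} and \eqref{g} then give $|\partial_D^\nu(1-r)|\lesssim\chi^2\Pi'/\Pi^2$. For $\theta=\frac12$, \eqref{r} and \eqref{qpl} give $|\partial_D^\nu(1+r)|\lesssim\Pi'/\Pi$.
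\end{proof}

\subsection{Stability and smoothing}

Call a Lipschitz weight $W$ \emph{admissible} if $|\nabla W|\le C\eps(1/\chi+\beta)W$. Positive functions of $\tau$ alone are admissible, as are $\chi$ and $\Lambda_j$. The class is closed under sums, products, real powers and minima. In particular it contains $\jx$, $\Lambda$, $\Pi$ and
\[
\kappa=1+\frac{\jx^2}{\Pi+\Lambda^2}.
\]
Since $\Pi^2\le2(\Pi')^2+2\chi^4\le2\Pi'(\Pi+\Lambda^2)$, we have $\tau\kappa\lesssim\omega^2$.

For admissible $w$, we write $T=\Oa(w)$ if $\|TV\|_W\lesssim\|V\|_{Ww}$ for every admissible $W$. The constants may now also depend on the admissibility constant of $W$. Products and adjoints behave as for $\Oh(w)$.

\begin{theorem}\label{stab}
Assume \eqref{H} and let $k\ge1$ be an integer. Then
\begin{align*}
R^n&=\Oa(1)\quad(0\le n\le N),& R^n&=\Oa(\kappa^{-k})\quad(N/3\le n\le N),\\
e^{tA}&=\Oa(1)\quad(0\le t\le1),& e^{tA}&=\Oa(\jx^{-k})\quad(1/3\le t\le1).
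\end{align*}
In particular, the MCS scheme is stable in $\ell^2$ for $\tau\le\tau_0$, uniformly in the grid.
\end{theorem}

\begin{proof}
Let $W$ be admissible and $R_W=WRW^{-1}$. Lemma~\ref{calc}(d), applied to \eqref{Rtype}, gives $R_W-\Op(r)=\Oh(w_R)$. By \eqref{absorb}, $R_W\sim r$ with type $(1,\eps\omega)$. Hence
\[
(1+\tau)I-R_W^*R_W=\Op(1+\tau-r^2)+\Oh(\eps\omega).
\]
Proposition~\ref{symbol}, Lemma~\ref{garding} and $\tau\kappa\lesssim\omega^2$ give
\[
\|RV\|_W^2+c\tau\|V\|_{W\sqrt\kappa}^2\le(1+C\tau)\|V\|_W^2 .
\]
This proves $R^n=\Oa(1)$. Using that bound for the weight $W\sqrt\kappa$, and then summing the inequality over the steps, we find
\[
n\tau\|R^nV\|_{W\sqrt\kappa}^2\lesssim\tau\sum_{j<n}\|R^jV\|_{W\sqrt\kappa}^2\lesssim\|V\|_W^2 .
\]
For $n\ge N/3$, split $R^n$ into $2k$ nearly equal powers. Each of them is $\Oa(\kappa^{-1/2})$.

Similarly, $\tau I-WZW^{-1}=\Op(\tau+q)+\Oh(\eps\chi+\eps\chi^2)$. Lemma~\ref{garding} with $w=\chi$ shows that $V(t)=e^{tA}V$ satisfies
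\[
\frac{d}{dt}\|V(t)\|_W^2+c\|V(t)\|_{W\jx}^2\le C\|V(t)\|_W^2 .
\]
The same argument, with an integral in place of the sum, gives the bounds for $e^{tA}$.
\end{proof}

\section{Analysis in physical space}

\subsection{The temporal error}\label{temporal}

At wavenumbers whose components all have size
\[
\Xi=\tau^{-d/(2d-2)},
\]
the number $1-r$ is of order $\tau$. Such modes survive all MCS steps. They fill a volume of order $\Xi^d$, and Rannacher time stepping reduces them by a factor $(\tau\Xi^2)^{-m}$. The product of these two quantities is $\tau^\alpha$, with $\alpha$ as in \eqref{introbound}. The next proposition turns this count into an upper bound. Put
\[
J=\begin{cases}1&\text{if }4N_0>d,\\ \log\big(2+(\Xi h_-)^{-1}\big)&\text{if }4N_0=d,\\ \big(1+(\Xi h_-)^{-1}\big)^{d-4N_0}&\text{if }4N_0<d.\end{cases}
\]

\begin{proposition}\label{time}
Assume \eqref{H} and let $E=\sup_x|U_N(x)-e^A\delta_y(x)|$. For Rannacher time stepping, $E\lesssim\tau^2+J\tau^\alpha$. For split damping with $4N_0\ge d+5$, $E\lesssim\tau^2$.
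\end{proposition}

\begin{proof}
\emph{The MCS steps.} Write $(I-\theta Z_j)^{-1}=I+\theta Z_j(I-\theta Z_j)^{-1}$. The last term is $\Oh(1)$, is $\Oh(\chi^2)$, and equals $\theta Z_j+\Oh(\chi^4)$. Multiplying out gives
\[
P^{-1}=I+\Oh(\chi^2)\qquad\text{and}\qquad P^{-1}=I+\theta(Z-Z_0)+\Oh(\chi^4).
\]
By \eqref{R}, $R=I+Z+\frac12Z^2+\Oh(\chi^6)$. Taylor's formula and Theorem~\ref{stab} then give $R-e^Z=\Oa(\chi^6)$. So for $n\le N$ the operator
\[
F_n=R^n-e^{nZ}=\sum_{j<n}R^{n-1-j}(R-e^Z)e^{jZ}
\]
is both $\Oa(1)$ and $\Oa(N\chi^6)=\Oa(\tau^2\jx^6)$. Splitting $\widehat V$ according to which of these two weights is smaller shows that $F_n=\Oa(\min\{1,\tau^2\jx^6\})$.

Now take $n=N-N_0=n_1+n_2$ with $n_1,n_2\ge N/3$. Then $F_n=R^{n_1}F_{n_2}+F_{n_1}e^{n_2Z}$. Since $\kappa\lesssim\jx^2$, Theorem~\ref{stab} gives
\[
F_n=\Oa\big(\kappa^{-k}\min\{1,\tau^2\jx^6\}\big)
\]
for every $k$. We fix $k=m+d+4$.

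\emph{The damping steps.} Let $\Theta=\Lambda$ for \eqref{BE} and $\Theta=\Pi$ for \eqref{BS}. In both cases
\[
B=\Oh(1/\Theta),\qquad B=I+\tfrac12Z+\Oh(\chi^4).
\]
For \eqref{BE} this follows from $B=I+\frac12Z+\frac14Z^2B$ and Lemma~\ref{calc}(c), which gives
\begin{equation}\label{Btype}
B\sim(1+q/2)^{-1}\text{ with type }(1/\Lambda,\,\eps\chi/\Lambda^2).
\end{equation}
For \eqref{BS} it follows from the bounds for $P^{-1}$ with $\theta=\frac12$. Consequently $B^m-e^{N_0Z}=\Oa(\chi^4)=\Oa(\tau^2\jx^4)$, and
\[
R^nB^m-e^A=F_nB^m+e^{nZ}(B^m-e^{N_0Z})=\Oa(\mu)
\]
with the admissible weight
\[
\mu=\kappa^{-k}\min\{1,\tau^2\jx^6\}\,\Theta^{-m}+\tau^2\jx^{-d-1}.
\]
Apply \eqref{sob} with $w=\mu^{-1/2}$. As $|\widehat{\delta_y}|=1$, we get $E\lesssim(\int_\Omega\mu)^{1/2}\|\delta_y\|_{\sqrt\mu}\lesssim\int_\Omega\mu$. Where $\chi\le1$ we have $\kappa\asymp\jx^2$. Therefore
\begin{equation}\label{integral}
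E\lesssim\tau^2+\int_{\chi\ge1}\kappa^{-k}\Theta^{-m}d\xi .
\end{equation}

\emph{The integral.} In each orthant substitute $t_j=\eps(1+|\xi_j|)\asymp X_j$. Then $d\xi=\tau^{-d/2}dt$ and $c\le|t|\le C\eps/h_-$.

Let $\Theta=\Lambda$. For $\chi\ge1$ we have $\Pi+\Lambda^2\lesssim\chi^{2d}$. So the integral in \eqref{integral} is bounded by a constant times
\[
\tau^{-d/2}\int_0^{C\eps/h_-}\min\{1,\tau s^{2d-2}\}^k\,s^{d-1-2m}ds
=\tau^\alpha\int_0^{C/(\Xi h_-)}\min\{1,s^{2d-2}\}^k\,s^{d-1-2m}ds\lesssim J\tau^\alpha .
\]

Let $\Theta=\Pi$ and $2m\ge d+5$. For $\chi\ge1$ we have $\kappa^{-1}\lesssim\min\{1,\tau\Pi/\Lambda+\tau\Lambda\}$, whence
\[
\kappa^{-k}\Pi^{-m}\lesssim\tau^{m-1/2}\,\Pi^{-1/2}\Lambda^{1/2-m}+\sum_j\min\{1,\tau\Lambda_j\}^k\,\Pi^{-m}.
\]
Since $\Lambda\ge\Pi^{1/d}$, the first term has $t$-integral $\lesssim\tau^{m-1/2}$. So do the others, because they factorize and
\[
\int_0^\infty\min\{1,\tau(1+s^2)\}^k(1+s^2)^{-m}ds\lesssim\tau^{m-1/2}.
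\]
The integral in \eqref{integral} is thus $\lesssim\tau^{m-(d+1)/2}\le\tau^2$.
\end{proof}

\subsection{The spatial error}

\begin{proposition}\label{space}
For all $x,y\in G$, we have $|e^A\delta_y(x)-\Gamma(x,y,1)|\lesssim h^2$.
\end{proposition}

\begin{proof}
We begin with smooth data. Poisson's summation formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{restrict}
\|f|_G\|_{\jx^k}\lesssim\|f\|_{H^{k+d}}\qquad(k\ge0).
\end{equation}
If $A$ acts on functions on $\R^d$ by the same difference formulas, Taylor expansion gives $\|(A-L)f\|_{H^k}\lesssim h^2\|f\|_{H^{k+4}}$. Put $K=2d+4$. Duhamel's formula, Theorem~\ref{stab} and \eqref{sob} with $w=\jx^d$ yield
\begin{equation}\label{smooth}
\sup_G\big|e^{A/2}(f|_G)-e^{L/2}f\big|\lesssim h^2\|f\|_{H^K}.
\end{equation}
The same argument applies to the pair $A^*,L^*$.

Let $f=\Gamma(\cdot,y,\frac12)$ and $V=e^{A^*/2}\delta_x$. Let $\Phi$ be the function on $\R^d$ whose Fourier transform is $\widehat V$ on $\Omega$ and zero elsewhere. Then $\Phi$ is real and $\Phi|_G=V$. We have $\|f\|_{H^K}\lesssim1$, and Theorem~\ref{stab} gives $\|\Phi\|_{H^K}\lesssim\|\delta_x\|_{\jx^{-d}}\lesssim1$. By \eqref{smooth} and its adjoint version,
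\begin{align*}
e^A\delta_y(x)&=e^{A^*/2}V(y)=e^{L^*/2}\Phi(y)+O(h^2)=\int_{\R^d}f\Phi+O(h^2),\\
\Gamma(x,y,1)&=e^{L/2}f(x)=e^{A/2}(f|_G)(x)+O(h^2)=(f|_G,\Phi|_G)+O(h^2).
\end{align*}
The derivatives of $f\Phi$ up to order $K$ are bounded in $L^1$. By Poisson's formula, the integral and the grid sum on the right differ by $O(h^K)$.
\end{proof}

\subsection{The total error}

\begin{theorem}\label{main}
Let $d\ge2$, let the coefficients be as in Section~\ref{model}, and assume \eqref{H}, which holds in particular under \eqref{range}. Let $N_0\ge0$ and $b>0$. There are $C,\tau_0>0$, depending only on the coefficients, $\theta$, $N_0$ and $b$, such that
\[
|U_N(x)-u(x,1)|\le C\,\mathcal E\,e^{-b|x-y|}
\]
for all $\tau=1/N\le\tau_0$, all $h_1,\dots,h_d\in(0,1]$ and all $x,y\in G$. Here
\begin{itemize}
\item[\rm(a)] $\mathcal E=h^2+\tau^2+J\tau^{(4N_0-d^2)/(2d-2)}$ for Rannacher time stepping, where $J=1$ if $4N_0>d$;
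\item[\rm(b)] $\mathcal E=h^2+\tau^2$ for split damping with $4N_0\ge d+5$.
\end{itemize}
\end{theorem}

\begin{proof}
Propositions~\ref{time} and~\ref{space} give the bound without the exponential factor. To insert it, let $v\in\mathbb C^d$ with $|v|<b+1$, and replace each $A_j$ by the difference operator $A_j^v=e^{-v\cdot x}A_je^{v\cdot x}$. This replaces $\xi$ by $\xi-\imi v$ in the symbols of the central differences. It changes $s_j$ by $O(1)$ and $\sigma_j^2$ by $O(1+\sigma_j)$. So \eqref{Z} remains true, uniformly in $v$, and hence so do Theorem~\ref{stab} and Proposition~\ref{time}.

Let $U_N^v$ be the resulting approximation. Then $U_N^v(x)=e^{-v\cdot(x-y)}U_N(x)$. Indeed, this holds for imaginary $v$ by unitary similarity, and both sides are analytic in $v$.

For real $v$, the operator $L^v=e^{-v\cdot x}Le^{v\cdot x}$ satisfies the assumptions of Section~\ref{model}, and its fundamental solution is $e^{-v\cdot(x-y)}\Gamma$. Taylor expansion again gives $\|(A^v-L^v)f\|_{H^k}\lesssim h^2\|f\|_{H^{k+4}}$, and likewise for the adjoints. So the proof of Proposition~\ref{space} applies as well. We obtain
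\[
e^{-v\cdot(x-y)}|U_N(x)-u(x,1)|\lesssim\mathcal E .
\]
Choose $v$ of length $b$ in the direction of $y-x$.
\end{proof}

For $d=2$ and $h_1\asymp h_2\asymp\tau$ we have $J\asymp1$ for every $N_0$, and (a) gives the order $h^{\min\{2,2N_0-2\}}$ of \cite{W17}. The exponential factor extends the theorem to general data, including digital and call payoffs. Let $H_y$ be the multilinear hat function at $y\in G$.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, let the initial datum be a measure $u_0$ with $\int e^{-b|y|}d|u_0|(y)<\infty$. Start from $U_0=\sum_{y\in G}(\int H_y\,du_0)\,\delta_y$ and define $U_N$ by superposition. Then
\[
|U_N(x)-u(x,1)|\lesssim\mathcal E\int e^{-b|x-y|}d|u_0|(y).
\]
\end{corollary}

\begin{proof}
By the Gaussian bounds, $\sum_{y\in G}H_y(y')\Gamma(x,y,1)$ differs from $\Gamma(x,y',1)$ by at most $Ch^2e^{-b|x-y'|}$. Combine this with Theorem~\ref{main} and integrate with respect to $u_0$.
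\end{proof}

\subsection{Sharpness}

We return to Dirac data and Rannacher time stepping.

\begin{theorem}\label{sharpN}
For every equation as in Section~\ref{model}, every $\theta$ satisfying \eqref{H} and every $N_0\ge0$, there are $c,\tau_0>0$ such that
\[
\sup_{x\in G}|U_N(x)-u(x,1)|\ge c\,\tau^{(4N_0-d^2)/(2d-2)}\qquad\text{if }\tau\le\tau_0\text{ and }h\le c\,\tau^{d/(2d-2)}.
\]
Consequently, the error is $O(h^2+\tau^2)$ uniformly in the grid if and only if $N_0\ge d^2/4+d-1$.
\end{theorem}

For $d\ge3$, the restriction on $h$ is eventually met along every refinement with $\tau/h$ fixed.

\begin{proof}
Let $M=K\Xi$, where the constant $K\ge1$ will be chosen below, and suppose that $Mh\le1$. The implied constants below do not depend on $K$. Fix a nonzero $\psi\in C_c^\infty((1,2)^d)$ with $\psi\ge0$, and define $V$ by $\widehat V(\xi)=e^{-\imi y\cdot\xi}\psi(\xi/M)$. Then $V(x)=M^d\check\psi(M(x-y))$, where $\check\psi$ is the inverse Fourier transform of $\psi$. Thus $h_1\cdots h_d\sum|V(x)|\lesssim1$, and
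\[
\sup_G|U_N-u(\cdot,1)|\gtrsim|(U_N,V)|-|(u(\cdot,1)|_G,V)| .
\]
By \eqref{restrict}, the last term is $\lesssim\|V\|_{\jx^{-2m}}\lesssim M^{d/2-2m}$.

With $n=N-N_0$ we have $|(U_N,V)|=|(R^nB^m)^*V(y)|$. By \eqref{Rtype} and Theorem~\ref{stab}, $R^n-I=(R-I)\sum_{j<n}R^j=\Oa(N\chi^2/\Pi)$. Together with \eqref{Btype}, this gives
\[
(R^nB^m)^*=\Op\big((1+q/2)^{-m}\big)+T,\qquad T=\Oa\big(\Lambda^{-m}(\eps+N\chi^2/\Pi)\big).
\]
On the support of $\widehat V$ we have $X_j\asymp\eps M\ge1$ for all $j$. There $1+q/2\asymp\Lambda\asymp\tau M^2$ and $N\chi^2/\Pi\asymp K^{2-2d}$. Since $\psi\ge0$,
\[
\Op\big((1+q/2)^{-m}\big)V(y)\gtrsim M^d(\tau M^2)^{-m}.
\]
The weight $w=(1+\jx/M)^d$ is admissible, uniformly in $M$. Using it in \eqref{sob} gives
\[
|TV(y)|\lesssim M^d(\tau M^2)^{-m}(\eps+K^{2-2d}).
\]
Fix $K$ large and then take $\tau$ small. The error is then at least a constant times $M^d(\tau M^2)^{-m}=K^{d-2m}\tau^\alpha$. The last assertion follows from this and Theorem~\ref{main}, because $\alpha\ge2$ is equivalent to $N_0\ge d^2/4+d-1$.
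\end{proof}

Finally we show that no amount of damping enlarges the range of $\theta$.

\begin{theorem}\label{sharptheta}
Let $D$ be constant, $a_0=\dots=a_d=0$ and $\theta>0$. Suppose that
\[
g_*(v)=g_0(v)-\frac1{2\theta}\sum_{i\ne j}\rho_{ij}v_iv_j
\]
is nonpositive for some $v\in\R^d$. Let $h_1=\dots=h_d=h$ and keep $\tau/h$ fixed. Then, for every $N_0$, the error $U_N(y)-u(y,1)$ does not tend to zero as $N\to\infty$.
\end{theorem}

\begin{proof}
Choose $v^*$ with $g_*(v^*)<0$ if there is such a point. Otherwise let $v^*$ be a zero of $g_*$, which is then a minimum. In both cases $v^*\ne0$ and $g_*(v)\le C|v-v^*|^2$ near $v^*$. Let $N-N_0$ be even, so that the integrand in
\[
U_N(y)=(2\pi)^{-d}\int_\Omega r^{N-N_0}(1+q/2)^{-m}d\xi
\]
is nonnegative. Let $\mathcal B$ be the unit ball centred at $(v_j^*/\sqrt{\theta\tau D_{jj}})_j$. It lies in $\Omega$ for small $\tau$. On $\mathcal B$ we have $\eps s_j=\eps\xi_j+O(\tau)$ and $\eps\sigma_j=\eps|\xi_j|+O(\tau)$, because $\eps h^2|\xi|^3\lesssim\tau$. Hence $q\le C$ and
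\[
g=g_*\big((\sqrt{\theta\tau D_{jj}}\,\xi_j)_j\big)+O(\tau)\le C\tau .
\]
By \eqref{r}, $r\ge1-C\tau$ on $\mathcal B$, so $\mathcal B$ contributes at least some $c>0$ to $U_N(y)$.

The ball $\mathcal B$ moves off to infinity, and for fixed $\xi$ the integrand tends to $e^{-\xi^\top D\xi}$. Fatou's lemma on $\Omega\setminus\mathcal B$ gives $\liminf U_N(y)\ge u(y,1)+c$ along these $N$.
\end{proof}

If $\theta<\frac14$, then $g_*(v_1,0,\dots,0)<0$ for large $v_1$. If $\rho_{ij}=\gamma$ for all $i\ne j$ and $v_j=(d-1)^{-1/2}$ for all $j$, then
\[
g_*(v)=\frac d{d-1}(1+e_d)\Big(1-\frac{\theta_d(\gamma)}\theta\Big).
\]
So \eqref{range} is exactly the range in which convergence holds for all equations with $|\rho_{ij}|\le\gamma$. At $\theta=\theta_d(\gamma)\ge\frac14$, this example is stable by Corollary~\ref{vN}, yet it does not converge.

For $\theta>\frac14$, the quotient $\sum_{i\ne j}|v_iv_j|/g_0(v)$ tends to zero as $|v|\to\infty$, so positivity of $g_*$ implies \eqref{H}. Hence, for $\theta\ne\frac14$, condition \eqref{H} is also necessary for each individual diffusion equation with constant coefficients.

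\section{Conclusion}

For uniformly parabolic equations with smooth variable coefficients and Dirac data, the MCS scheme with Rannacher time stepping has an error of order $h^2+\Delta t^2+\Delta t^{(4N_0-d^2)/(2d-2)}$ when $N_0>d/4$, for arbitrary mesh ratios. Both the last exponent and the range \eqref{range} of $\theta$ are optimal. The rule $N_0=2$ of \cite{W17} therefore remains valid for variable coefficients in two dimensions, but the required number of implicit Euler steps grows quadratically with $d$. With split damping, linear growth suffices and no multidimensional system has to be solved.

We do not claim that the count for split damping is minimal, and smoother data may need less damping than a Dirac delta. Boundaries, time-dependent coefficients and degenerate diffusion, as in the Heston model, are not covered by our analysis.

\end{document}
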